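# Directional Errors of Step-Down Max-T Tests under Arbitrary Correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

The step-down max-T procedure controls the probability of rejecting a true null hypothesis under any correlation. Its users also report the signs of the rejected effects. Whether stepwise tests protect these signs at the same level is a long-standing question for dependent statistics. We answer it to first order for Gaussian statistics with an arbitrary, possibly singular, correlation matrix. At a fixed level $\alpha$, the probability of a false rejection or a wrong sign is at most $\alpha+Ce^{-\kappa(\mathbb EM)^2}$, where $M$ is the largest statistic whose sign would be a false claim and $C,\kappa$ are absolute constants. As $\alpha\to0$, the worst-case probability over all dimensions, correlations and means is $(1+o(1))\alpha$. The fixed-level conclusion persists asymptotically when the covariance is estimated. We do not prove the exact finite-sample bound $\alpha$.

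*Running title*: Directional Errors of Step-Down Max-T Tests

## 1 Introduction

Genetic association studies, brain imaging and policy evaluation all produce large families of correlated test statistics. The step-down max-T procedure [19, 15] is a standard tool for such families. It uses the correlation to set its critical value, and lowers that value after each rejection. Its control of the familywise error rate follows from the closure principle [14] and extends to high dimensions [5]. A rejection is nearly always reported with a direction, however, and it has been argued that the direction is the real content of the test [12].

The closure principle does not cover directions. Shaffer [17] proved that a step-down procedure controls directional errors for independent statistics under distributional conditions. She also gave a counterexample with Cauchy statistics. Finner [9] extended the positive result to a wider class of stepwise procedures through total positivity; see also [16]. Modified procedures with directional guarantees appear in [2, 10]. The numerical study [18] found that closed tests can exceed their level under extreme collinearity. To our knowledge, no dimension-free bound is known for the unmodified max-T procedure under general Gaussian dependence, even one of the form $C\alpha$.

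A simple example shows the difficulty. Take $m$ independent unit-variance normal statistics, each with mean $\sqrt{\log m}$. No null hypothesis is true, so the usual guarantee says nothing. Yet the most negative statistic is about $-(\sqrt2-1)\sqrt{\log m}$, and whether it is rejected depends on the random family that remains when it is examined. Independence allows this family to be analyzed one coordinate at a time. Under general correlation, the noise that produces a wrong sign can also remove other hypotheses and lower the critical value.

We obtain three results. First, at any fixed level the procedure controls directional errors asymptotically whenever the largest wrong-signed statistic diverges, with an excess that is Gaussian in the size of that statistic. Second, as the level tends to zero the worst-case error rate is asymptotic to the nominal level, with no condition on the dimension, correlation or means. Third, asymptotic control at a fixed level survives estimation of the covariance.

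The proofs compare the data with a second noise vector. Rotating two independent Gaussian copies goes back to Fernique [8], and correlated copies are used to produce near-maximizers in [4, 7]. One step orders an exchangeable pair, as in the counting argument of [1].

Section 2 describes the procedure and introduces a directional p-value. Section 3 states the results, Section 4 gives two examples, and Section 5 discusses what remains open. The theorems are proved in Appendix A and the lemmas in Appendix B. Appendix C lists the standard inequalities we use.

## 2 Step-down testing with directional decisions

### 2.1 Directional errors

We observe $X=\theta+Z\in\mathbb R^m$ and test $H_i:\theta_i=0$ for $i=1,\dots,m$. Each nonempty $I\subset\{1,\dots,m\}$ has a critical value $c(I)$. The procedure starts from $I=\{1,\dots,m\}$ and repeats the following step until it stops or $I$ is empty.

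- If $\max_{i\in I}|X_i|\le c(I)$, stop.
- Otherwise reject every $H_i$ attaining this maximum, assert that $\theta_i$ has the sign of $X_i$, and remove these indices from $I$.

The max-T procedure takes $c(I)$ to be the upper $\alpha$-quantile of $\max_{i\in I}|Z_i|$. The *directional familywise error rate* is
$$\mathrm{dFWER}=P(\text{some }H_i\text{ with }\theta_iX_i\le0\text{ is rejected}). \tag{1}$$
It counts both rejections of true null hypotheses and wrong signs.

### 2.2 A directional p-value

Let
$$M=\max\{|X_i|:\theta_iX_i\le0\}, \tag{2}$$
with $M=0$ if the set is empty.

**Definition 1.** *Let $Z'$ be an independent copy of $Z$. The directional p-value is*
$$p=P\Big(\max_{i:\,|X_i|\le M}|Z_i'|\ge M\ \Big|\ X\Big) \tag{3}$$
*if $M>0$, and $p=1$ otherwise.*

This quantity depends on the unknown signs of $\theta$, and we use it only in the analysis. The family in (3) is selected by the data, so there is no immediate reason for $p$ to be a valid p-value.

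## 3 Asymptotic properties of the directional error rate

### 3.1 Technical conditions

Write $\bar\Phi$ for the standard normal tail function. Throughout, $0<\alpha\le1/2$ and $z=\bar\Phi^{-1}(\alpha/2)$. The positive constants $C$ and $\kappa$ may change from line to line.

**Condition 1.** *$Z\sim N(0,R)$, where $R$ is a correlation matrix.*

**Condition 2.** *$P(\max_{i\in I}|Z_i|>c(I))\le\alpha$ for every nonempty $I$.*

Condition 1 allows singular matrices and correlations equal to $\pm1$. Condition 2 holds with equality for max-T. It also covers more conservative rules such as Holm's [11].

Hypotheses are rejected in decreasing order of $|X_i|$. If an error occurs, an index attaining the maximum in (2) is therefore rejected, at a step where $I=\{i:|X_i|\le M\}$. Then $M>c(I)\ge z$, and Condition 2 gives $p\le\alpha$. Hence
$$\{\text{an error occurs}\}\subset\{p\le\alpha\}. \tag{4}$$

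### 3.2 Control at a fixed level

**Theorem 1.** *There are absolute constants $C,\kappa>0$ such that, under Condition 1, for every $c\ge0$,*
$$P(p\le\alpha,\ M\ge c)\le\alpha+Ce^{-\kappa c^2}. \tag{5}$$
*Under Conditions 1 and 2,*
$$\mathrm{dFWER}\le\alpha+Ce^{-\kappa(\mathbb EM)^2}. \tag{6}$$

In particular, $\limsup\mathrm{dFWER}\le\alpha$ along any sequence of problems in which $M\to\infty$ in probability. These are exactly the problems in which every fixed rejection threshold makes a false claim with probability tending to one. No null hypothesis needs to be exactly true.

### 3.3 Uniform control at small levels

Let $\Psi(\alpha)$ be the supremum of $P(p\le\alpha)$ over all $m$, all correlation matrices $R$ and all $\theta\in\mathbb R^m$.

**Theorem 2.** *We have*
$$\lim_{\alpha\to0}\Psi(\alpha)/\alpha=1. \tag{7}$$
*Consequently the max-T procedure satisfies*
$$\sup_{m,R,\theta}\mathrm{dFWER}=(1+o(1))\alpha\qquad(\alpha\to0).$$
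*Under Conditions 1 and 2 we also have $\mathrm{dFWER}\le C\alpha$ at every level, with an absolute constant $C$.*

Thus there is a single adjustment $\alpha'=(1-o(1))\alpha$ for which max-T at level $\alpha'$ controls directional errors at level $\alpha$ in every problem satisfying Condition 1.

### 3.4 Estimated covariance

Let $\widehat R$ be a positive semidefinite estimate of $R$, which may depend on $X$. Let $\widehat c(I)$ be the upper $\alpha$-quantile of the largest absolute coordinate in $I$ of a $N(0,\widehat R)$ vector.

**Theorem 3.** *Fix $\alpha<1/2$. Consider a sequence of problems satisfying Condition 1 in which, in probability,*
$$M\to\infty\qquad\text{and}\qquad\log^2(2m)\max_{i,l}|\widehat R_{il}-R_{il}|\to0.$$
*Then the procedure with critical values $\widehat c(I)$ satisfies $\limsup\mathrm{dFWER}\le\alpha$.*

The diagonal of $\widehat R$ need not equal one, so an estimated common scale is allowed.

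## 4 Examples

### 4.1 Many weak effects

Suppose that $n$ of the statistics satisfy $|R_{il}|\le r<1$ for $i\ne l$. Nothing is assumed about the other statistics. For each of the $n$, choose a sign $s_i$ with $s_i\theta_i\le0$. Sudakov's minoration (Lemma 5) gives
$$\mathbb E\max_i s_iZ_i\ge2a\sqrt{(1-r)\log n}$$
for an absolute constant $a>0$. If these $n$ means satisfy $|\theta_i|\le a\sqrt{(1-r)\log n}$, then $\mathbb EM\ge a\sqrt{(1-r)\log n}$. Theorem 1 yields
$$\mathrm{dFWER}\le\alpha+Cn^{-\kappa(1-r)}. \tag{8}$$

### 4.2 All pairwise comparisons

Apply the procedure of Section 2.1 to all standardized differences of $k$ independent unit-variance normal observations. For $k\ge3$, the matrix $R$ is singular. Suppose that at least $2n$ of the means lie in an interval of fixed length. Then $n$ disjoint pairs give independent statistics with bounded means. For large $n$, (8) holds with $r=0$, wherever the remaining means lie.

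## 5 Discussions

Theorems 1 and 2 cover two regimes: small levels, and families in which the largest wrong-signed statistic diverges. In both, reporting signs costs nothing to first order under any Gaussian correlation. The leading term cannot be improved, since max-T has $\mathrm{dFWER}=\alpha$ at $\theta=0$.

These results fall short of the exact inequality $\mathrm{dFWER}\le\alpha$. Our constants are not optimized, and they give no useful numerical guarantee for a small family at $\alpha=0.05$. Procedures that lower their critical values further by exploiting logical relations among the hypotheses need not satisfy Condition 2 and are not covered.

## A Proofs of main results

We first fix notation. Write $Z_i=\langle W,a_i\rangle$, where the $a_i$ are unit vectors and $W$ has the standard Gaussian law $\gamma$ on $\mathbb R^d$. The possible false claims are indexed by
$$\mathcal J=\{(i,s):s=\pm1,\ s\theta_i\le0\}.$$
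Every $i$ occurs at least once. For $j=(i,s)$, put $u_j=sa_i$, $\mu_j=|\theta_i|$ and $w_j=\langle w,u_j\rangle$. Then $sX_i=W_j-\mu_j$, and (2) becomes
$$M(w)=\max_{j\in\mathcal J}(w_j-\mu_j)_+.$$
The function $M$ is 1-Lipschitz, and its law has no atoms in $(0,\infty)$. When $M(w)>0$, let $j(w)$ be the first maximizer and put $\mu(w)=\mu_{j(w)}$. Define
$$S(y)=\{j:y_j\ge\mu_j-M(y)\},\qquad \mathcal E(y)=\Big\{w:\max_{j\in S(y)}|w_j|\ge M(y)\Big\}.$$
Since $sX_i\le M$ for all $(i,s)\in\mathcal J$, we have $(i,s)\in S(W)$ exactly when $|X_i|\le M$. The event $\{p\le\alpha\}$ is therefore $\{W\in A\}$, where
$$A=\{y:M(y)>0,\ \gamma(\mathcal E(y))\le\alpha\}.$$

Each $\mathcal E(y)$ is symmetric about the origin. Since $j(y)\in S(y)$, we have $M\ge z$ on $A$. Finally, $w_{j(w)}\ge M(w)$, so
$$M(w)\ge M(y)>0\ \text{ and }\ j(w)\in S(y)\quad\Longrightarrow\quad w\in\mathcal E(y). \tag{9}$$

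Both main proofs split $A$ according to the size of $\mu(w)$. Lemma 3 shows that large values contribute little. For small values, we use (9) to cover almost all of the set by one or two sets $\mathcal E(y)$ with $y\in A$.

### A.1 Proof of Theorem 1

Since $M\ge z$ on $A$, it suffices to prove (5) for $c\ge z$. Lemma 3 with $\eta=1/2$ gives
$$\gamma(A\cap\{M\ge c,\ \mu>c/2\})\le Ce^{-\kappa c^2}.$$
It remains to bound the measure of $N=A\cap\{M\ge c,\ \mu\le c/2\}$.

Put $\delta=\bar\Phi(c/2)^{1/2}\le e^{-c^2/16}$. We may assume $\gamma(N)>\delta$. Choose $t$ so that $L=N\cap\{M\le t\}$ has measure $\delta$.

Suppose $\mu_j\le c/2$, $y\in L$ and $j\notin S(y)$. Then $y_j<-c/2$. For each such $j$, therefore,
$$\gamma\{y\in L:j\notin S(y)\}\le\bar\Phi(c/2)=\delta\gamma(L).$$
By Lemma 1, some $\mathcal E(y)$ with $y\in L$ covers $N\setminus L$ apart from a set of measure at most $\delta$. Thus $\gamma(N)\le\alpha+2\delta$, which proves (5).

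For (6), take $c=\mathbb EM/2$ in (5). Combine this with (4) and the bound $P(M<c)\le e^{-c^2/2}$ from Lemma 5. ∎

### A.2 Proof of Theorem 2

At $\theta=0$, max-T errs with probability $\alpha$. Hence $\Psi(\alpha)\ge\alpha$ by (4).

For the upper bound, fix an integer $r\ge9$ and set
$$\varepsilon=1/r,\qquad b=(\varepsilon/24)^2,\qquad \eta=b^2/2048. \tag{10}$$
All limits below are taken as $\alpha\to0$ with $r$ fixed, uniformly in $m,R,\theta$. We use the normal tail estimates
$$e^{-\lambda^2z^2/2}=o(\alpha)\quad(\lambda>1),\qquad \alpha=o(\bar\Phi(\lambda z))\quad(0<\lambda<1),\qquad \bar\Phi(2z)=o(\alpha^2). \tag{11}$$
Define
$$N=A\cap\{\mu\le\eta z\},\qquad \mathcal C(v)=\{w:\langle w,v\rangle\ge(1-b)z\}. \tag{12}$$
Note that $\mathcal C(0)$ is empty.

Lemma 3 with $c=z$ gives $\gamma(A\setminus N)=o(\alpha)$. Write $n=\gamma(N)$. We will show that, for small $\alpha$,
$$(1-8\varepsilon)\,n\le\alpha. \tag{13}$$
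Letting $r\to\infty$ then proves (7). The other assertions follow from (4) and $\Psi\le1$. To prove (13), we may assume $n>\alpha$.

**Part 1: the first covering set.** Apply Lemma 4 with $D=N$ to obtain $t_1,\mathcal E_1,v_1$. After deleting a set of measure at most $3\varepsilon n$ from $N$, the rest lies in $\mathcal E_1\cup\mathcal C(-v_1)$. If $v_1=0$, this proves (13). Assume from now on that $|v_1|=1$.

**Part 2: the second covering set.** Divide $[1/4,1/2)$ into $r$ intervals of length $\varepsilon/4$. One of them, say $[\tau-\varepsilon/4,\tau)$, satisfies
$$\gamma\{w\in N:\tau-\varepsilon/4\le\langle w,v_1\rangle/z<\tau\}\le\varepsilon n. \tag{14}$$
Put
$$K=\{w:\langle w,v_1\rangle\ge\tau z\},\qquad D_2=\{w\in N:\langle w,v_1\rangle<(\tau-\varepsilon/4)z\}.$$
We have $N\cap\mathcal C(-v_1)\subset D_2$. If $\gamma(D_2)\le\varepsilon\alpha$, then (13) follows from Part 1. Otherwise apply Lemma 4 to $D_2$ and obtain $t_2,\mathcal E_2,v_2$. We claim that
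$$\gamma(K\cap\mathcal C(v_2))=o(\alpha). \tag{15}$$

This is trivial if $v_2=0$. Otherwise write $v_1=\rho v_2+e$, where $e\perp v_2$, $|\rho|\le1$ and $|e|\le1$. Call $w\in\mathcal C(v_2)$ *regular* if
$$\langle w,v_2\rangle\le(1+b)z\quad\text{and}\quad|\langle w,e\rangle|\le2\sqrt b\,z.$$
The two inner products are independent, and $(1-b)^2+4b=(1+b)^2$. By (11), the nonregular part of $\mathcal C(v_2)$ has measure $o(\alpha)$.

Every regular point satisfies $|\langle w,v_1\rangle-\rho z|\le3\sqrt b\,z$. Lemma 4(b) shows that some regular point belongs to $D_2$. Since $6\sqrt b=\varepsilon/4$, no regular point belongs to $K$. This proves (15).

**Part 3: counting antipodal pairs.** Form $N'$ by deleting from $N$:

- the set deleted in Part 1, of measure at most $3\varepsilon n$;
- the set in (14), of measure at most $\varepsilon n$;
- $D_2\cap\{M\le t_2\}$ and the exceptional set in Lemma 4(a) for $D_2$, of total measure at most $3\varepsilon n$;
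- $(-K)\cap\mathcal C(-v_2)$, of measure at most $\varepsilon n$ by (15) and symmetry.

Thus $\gamma(N')\ge(1-8\varepsilon)n$. Every $w\in N'$ has three properties:

1. If $w\notin\mathcal C(-v_1)$, then $w\in\mathcal E_1$.
2. If $w\notin K\cup\mathcal C(-v_2)$, then $w\in\mathcal E_2$.
3. If $w\in-K$, then $w\in\mathcal E_2$.

The second holds because a point of $N'\setminus K$ lies in $D_2$ and has $M>t_2$. The third follows from the second, the last deletion, and $K\cap(-K)=\emptyset$.

Since $\mathcal C(-v_1)\subset-K$, properties 1 and 3 give $N'\subset\mathcal E_1\cup\mathcal E_2$.

Suppose now that both $w$ and $-w$ lie in $N'$. At least one of them is outside $\mathcal C(-v_1)$, so by symmetry both lie in $\mathcal E_1$. If one lies in $-K$, then both lie in $\mathcal E_2$ by property 3. Otherwise neither lies in $K$, and at least one is outside $\mathcal C(-v_2)$. Both then lie in $\mathcal E_2$ by property 2.

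We have shown that, for every $w$,
$$1_{N'}(w)+1_{N'}(-w)\le1_{\mathcal E_1}(w)+1_{\mathcal E_2}(w).$$
Integration gives $2\gamma(N')\le2\alpha$, which proves (13). ∎

### A.3 Proof of Theorem 3

Fix $\delta\in(0,1/2-\alpha)$. Apply Lemma 6 to $(Z_i,-Z_i)_{i\in I}$ and to its counterpart under $\widehat R$. The resulting bound tends to zero in probability, uniformly in $I$. With probability tending to one, the realized values $\widehat c(I)$ therefore all satisfy Condition 2 at level $\alpha+\delta$.

The inclusion (4) holds pointwise, so it applies on this event even if $\widehat R$ depends on $X$. For each fixed $c$, (5) gives
$$\mathrm{dFWER}\le\alpha+\delta+Ce^{-\kappa c^2}+P(M<c)+o(1).$$
Take the limit superior, and then let $c\to\infty$ and $\delta\to0$. ∎

## B Technical lemmas

We keep the notation of Appendix A. All sets are Borel.

### B.1 Lemma 1 and its proof

**Lemma 1.** *Let $L\subset A\cap\{M\le t\}$ have positive measure, and let $B\subset A\cap\{M>t\}$. Suppose that*
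$$\gamma\{y\in L:j\notin S(y)\}\le\delta\gamma(L)\quad\text{for every }j\in\{j(w):w\in B\}.$$
*Then some $y\in L$ satisfies $\gamma(B\setminus\mathcal E(y))\le\delta\gamma(B)$.*

*Proof.* By (9) and Fubini's theorem,
$$\int_L\gamma(B\setminus\mathcal E(y))\,d\gamma(y)\le\int_B\gamma\{y\in L:j(w)\notin S(y)\}\,d\gamma(w)\le\delta\gamma(L)\gamma(B).$$
Choose $y$ at which the first integrand is at most its average. ∎

### B.2 Lemma 2 and its proof

**Lemma 2** (Rotation bound). *Let $D\subset A$, $h\ge0$, $0\le\rho<1$ and $\sigma=\sqrt{1-\rho^2}$. Suppose that all $w,y\in D$ with $M(y)\le M(w)$ satisfy*
$$\rho M(w)+M(y)-(1-\rho)\mu(w)\ge\sigma(z+h), \tag{16}$$
$$\sigma\{M(w)+\mu(w)\}-\rho(z+h)\ge M(y)+h. \tag{17}$$
*Then $\gamma(D)\le4\alpha e^{-h^2/2}$.*

*Proof.* Let $W,G$ be independent with law $\gamma$, and put
$$Y=\rho W+\sigma G,\qquad Y'=\sigma W-\rho G.$$
Then $Y$ and $Y'$ are also independent with law $\gamma$. Write $a=\gamma(D)$.

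Since $\rho\ge0$, the pair $(W,Y)$ can be realized as conditionally independent and identically distributed given a common Gaussian component. Jensen's inequality gives $P(W\in D,Y\in D)\ge a^2$. By exchangeability, the event
$$F=\{W\in D,\ Y\in D,\ M(Y)\le M(W)\}$$
has probability at least $a^2/2$.

On $\{W\in D\}$, let $j=j(W)$. Conditionally on $W$, the variable $G_j$ is standard normal. Suppose that $F$ occurs and $|G_j|\le z+h$. Since $W_j=M(W)+\mu_j$, conditions (16) and (17) give
$$Y_j-\mu_j=\rho M(W)-(1-\rho)\mu_j+\sigma G_j\ge-M(Y),$$
$$Y_j'=\sigma\{M(W)+\mu_j\}-\rho G_j\ge M(Y)+h.$$
Thus $j\in S(Y)$ and $\max_{l\in S(Y)}|Y_l'|\ge M(Y)+h$.

Conditionally on $Y=y\in A$, this last event has probability at most $\alpha e^{-h^2/2}$ by Lemma 5. Hence
$$a^2/2\le2a\bar\Phi(z+h)+a\alpha e^{-h^2/2}\le2a\alpha e^{-h^2/2}. \qquad ∎$$

### B.3 Lemma 3 and its proof

**Lemma 3.** *For each $\eta\in(0,1]$ there are $C_\eta,\kappa_\eta>0$, depending only on $\eta$, such that for all $c\ge z$,*
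$$\gamma(A\cap\{M\ge c,\ \mu>\eta c\})\le C_\eta\,\alpha\,e^{-\kappa_\eta c^2}.$$

*Proof.* If $c$ is bounded in terms of $\eta$, then $\alpha\ge2\bar\Phi(c)$ is bounded below and the claim is trivial. We may therefore take $c$ large. In particular, assume $c\ge1/\eta$.

For $q\in\{\eta c,\eta c+1,\dots\}$, let
$$A_q=A\cap\{M\ge c,\ q\le\mu<q+1\}.$$
On $A_q\cap\{M\ge2q+1+z\}$, conditions (16) and (17) hold with $\rho=0$ and $h=q$. This set has measure at most $4\alpha e^{-q^2/2}$.

The rest of $A_q$ is covered by the cells
$$D_{q,x}=A_q\cap\{x\le M<x+1\},\qquad x\in\{c,c+1,\dots\},\quad x<2q+1+z.$$
Since $q\ge1$ and $z\le c\le q/\eta$, each such $x$ lies in $[1,4q/\eta]$. There are thus at most $4q/\eta$ cells, and $\ell=q/x\ge\eta/4$ in each. For a given cell, choose
$$\rho=\frac{\ell}{1+\ell},\qquad \lambda=\frac1\sigma=\frac{1+\ell}{\sqrt{1+2\ell}},\qquad h=(\lambda-1)x-1.$$

The ratio $(\lambda-1)/\sqrt\ell$ is positive and continuous on $[\eta/4,\infty)$, and it tends to $1/\sqrt2$. It is therefore bounded below by some $k=k(\eta)>0$. For large $c$,
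$$h\ge k\sqrt{qx}-1\ge\tfrac12k\sqrt{qc}.$$

We have $z+h\le\lambda x-1$, $\rho x=(1-\rho)q$ and $1-\rho\le\sigma$. The left side of (16) is thus at least
$$\rho x+x-(1-\rho)(q+1)=x-(1-\rho)\ge\sigma(\lambda x-1)\ge\sigma(z+h).$$
The left side of (17) is at least
$$\sigma(x+q)-\rho\lambda x=x\sqrt{1+2\ell}-\frac{x\ell}{\sqrt{1+2\ell}}=\lambda x=x+1+h\ge M(y)+h.$$
Lemma 2 gives $\gamma(D_{q,x})\le4\alpha e^{-k^2qc/8}$. Summing over the cells and over $q$, the measure in question is at most
$$4\alpha\sum_q\Big(e^{-q^2/2}+\frac{4q}{\eta}e^{-k^2qc/8}\Big)\le C_\eta\,\alpha\,e^{-\kappa_\eta c^2}. \qquad ∎$$

### B.4 Lemma 4 and its proof

**Lemma 4** (Covering outside one half-space). *Use the notation (10) and (12), and let $\alpha$ be sufficiently small in terms of $\varepsilon$. Let $D\subset N$ satisfy $\gamma(D)>\varepsilon\alpha$, and choose $t$ with $\gamma(D\cap\{M\le t\})=\varepsilon\alpha$. Then there are a symmetric set $\mathcal E$ with $\gamma(\mathcal E)\le\alpha$ and a vector $v$ with $|v|\in\{0,1\}$ such that:*

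*(a) the part of $N\cap\{M>t\}$ outside $\mathcal E\cup\mathcal C(-v)$ has measure at most $2\varepsilon\gamma(N)$;*

*(b) if $v\ne0$, then $\gamma(D\cap\mathcal C(v))\ge\varepsilon^2\alpha$.*

*Proof.* Put $L=D\cap\{M\le t\}$ and $\mathcal J_0=\{j:\mu_j\le\eta z\}$. For $j\in\mathcal J_0$, let $L_j=\{y\in L:j\notin S(y)\}$. On $L_j$,
$$-y_j>M(y)-\eta z\ge(1-\eta)z. \tag{18}$$
If $\gamma(L_j)\le\varepsilon\gamma(L)$ for every $j\in\mathcal J_0$, Lemma 1 gives the result with $v=0$.

Otherwise choose $l\in\mathcal J_0$ with $\gamma(L_l)>\varepsilon^2\alpha$, and set $v=-u_l$. Since $\eta\le b$, (18) gives (b). Let
$$L'=L_l\cap\{y:\langle y,v\rangle\le(1+\eta)z\}.$$
By (11), $\gamma(L')\ge\varepsilon^2\alpha/2$ for small $\alpha$. By (18), $M\le(1+2\eta)z$ on $L'$. Put
$$s=b/16,\qquad \mathcal B=\{j\in\mathcal J_0:|u_j+v|\le s\}.$$
Then $l\in\mathcal B$ and $\eta=s^2/8$.

**Part 1: indices outside $\mathcal B$.** Let $j\in\mathcal J_0\setminus\mathcal B$. The parallelogram law gives $|v-u_j|^2\le4-s^2$. On $L'\cap L_j$, (18) gives $\langle y,v-u_j\rangle\ge2(1-\eta)z$. Therefore
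$$\gamma(L'\cap L_j)\le\bar\Phi\Big(\frac{(1-\eta)z}{\sqrt{1-2\eta}}\Big)=o(\alpha).$$
For small $\alpha$, this is at most $\varepsilon\gamma(L')$. Lemma 1 provides $y\in L'$ such that $\mathcal E=\mathcal E(y)$ covers
$$\{w\in N:M(w)>t,\ j(w)\notin\mathcal B\}$$
apart from a set of measure at most $\varepsilon\gamma(N)$.

**Part 2: indices in $\mathcal B$.** Define
$$\xi_j(w)=\langle w,u_j+v\rangle,\qquad \Xi(w)=\max_{j\in\mathcal B}\xi_j(w).$$
The function $\Xi$ is $s$-Lipschitz. We claim that its median is at most $bz/2$.

Suppose not. Let $Y,Y'$ be independent with law $\gamma$, and put
$$U=(Y+Y')/\sqrt2,\qquad U'=(Y-Y')/\sqrt2.$$
Let $j\in\mathcal B$ be the first maximizer of $\xi_j(U)$. Lemma 5 and the independence of $U$ and $U'$ give
$$P(\xi_j(U)<bz/4)\le\bar\Phi(4z),\qquad P(|\xi_j(U')|>bz/8)\le2\bar\Phi(2z).$$
Outside an event of probability at most $3\bar\Phi(2z)$, it follows that
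$$\min\{\xi_j(Y),\xi_j(Y')\}\ge\frac{bz}{8\sqrt2}\ge3\eta z.$$
If in addition $Y\in L'$ and $\langle Y',v\rangle\le-(1-\eta)z$, then
$$Y_j=\xi_j(Y)-\langle Y,v\rangle\ge2\eta z-z\ge\mu_j-M(Y),$$
$$Y'_j=\xi_j(Y')-\langle Y',v\rangle\ge(1+2\eta)z\ge M(Y).$$
Thus $j\in S(Y)$ and $Y'\in\mathcal E(Y)$. Since $L'\subset A$,
$$\alpha\gamma(L')\ge P(Y\in L',\ Y'\in\mathcal E(Y))\ge\gamma(L')\bar\Phi((1-\eta)z)-3\bar\Phi(2z).$$
Dividing by $\gamma(L')\ge\varepsilon^2\alpha/2$ gives $\alpha\ge\bar\Phi((1-\eta)z)-o(\alpha)$. This contradicts (11) and proves the claim.

Lemma 5 now gives $\gamma(\Xi>bz)\le\bar\Phi(8z)$. For small $\alpha$, this is at most $\varepsilon^2\alpha\le\varepsilon\gamma(N)$. If $w\in N$, $j(w)\in\mathcal B$ and $\Xi(w)\le bz$, then
$$\langle w,v\rangle=\xi_{j(w)}(w)-w_{j(w)}\le bz-z,$$
so $w\in\mathcal C(-v)$. Together with Part 1, this proves (a). ∎

## C Additional technical details

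**Lemma 5** (Standard Gaussian inequalities [3, 13]). *Let $W$ be standard Gaussian, let $f$ be 1-Lipschitz, and let $h\ge0$.*

*(i) If $P(f(W)\ge t)\le\beta\le1/2$, then*
$$P(f(W)\ge t+h)\le\bar\Phi(\bar\Phi^{-1}(\beta)+h)\le\beta e^{-h^2/2}.$$

*(ii) Each one-sided deviation of $f(W)$ by more than $h$ from its median has probability at most $\bar\Phi(h)$. Each one-sided deviation by more than $h$ from its mean has probability at most $e^{-h^2/2}$.*

*(iii) If $G_1,\dots,G_n$ are centered and jointly Gaussian with $\mathbb E(G_i-G_l)^2\ge\delta^2$ for $i\ne l$, then $\mathbb E\max_iG_i\ge a_0\delta\sqrt{\log n}$, where $a_0>0$ is absolute.*

**Lemma 6** ([6], Theorem 2). *Let $U,V$ be centered Gaussian vectors in $\mathbb R^k$, $k\ge2$. Suppose that the coordinates of $V$ have unit variance and that the two covariance matrices differ entrywise by at most $\Delta\in(0,1]$. Then, for an absolute constant $C$,*
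$$\sup_t\big|P(\max_iU_i\le t)-P(\max_iV_i\le t)\big|\le C\Delta^{1/3}\{1\vee\log(k/\Delta)\}^{2/3}.$$
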